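\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{q}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\bdry}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Pinwheels and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Honda, Kazez and Mati\'c that disjoint
bypasses on a tight convex disk produce a tight contact structure exactly when
they form no pinwheel. The main step is a count of vertices and edges in one
graph. We also shorten the passage to virtual pinwheels on arbitrary surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, manifolds are oriented and contact structures are positive and
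cooriented. A convex surface is a connected surface $\Sigma$ together with a
vertically invariant contact structure on $\Sigma\times[-\eps,\eps]$. Its
dividing set $\Gamma_\Sigma$ splits it into closed regions $R_+$ and $R_-$, and
is oriented with $R_+$ on its left. Let $\CC$ be a family of disjoint
\emph{arcs of attachment}, that is, embedded Legendrian arcs in $\Int\Sigma$
which meet $\Gamma_\Sigma$ transversely, at their two endpoints and at one
other point, the \emph{midpoint}. We write $(\Sigma,\CC)$ for the result of
attaching a bypass to $\Sigma\times\{\eps\}$, from the outside, along each of
them.

\begin{q}
Which families $\CC$ make $(\Sigma,\CC)$ tight?
\end{q}

Honda, Kazez and Mati\'c \cite{HKM} answered this for disks, in the following
terms. The midpoint $b$ of an arc $\delta\in\CC$ divides it into two
\emph{halves}, both of which we orient toward the midpoint:
\[
\delta^+\subset R_+\ \text{ from $a$ to $b$},\qquad
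\delta^-\subset R_-\ \text{ from $c$ to $b$}.
\]
For an arc named $\delta_i$ these points are called $a_i,b_i,c_i$. A
\emph{polygon} is an embedded disk $P$ in $R_+$ or in $R_-$ with $2k\geq2$
sides, which are alternately arcs of $\Gamma_\Sigma$ and halves of arcs
$\delta_1,\dots,\delta_k\in\CC$. Other arcs of $\CC$ may cross $P$. The polygon
is a \emph{pinwheel} if it lies to the left of each of these $k$ halves and no
$\delta_i$ returns to it. The last condition means that $c_i\notin P$ for all
$i$ if $P\subset R_+$, and that $a_i\notin P$ for all $i$ if $P\subset R_-$.

\begin{thm}[Honda--Kazez--Mati\'c]\label{main}
Suppose that $\Sigma$ is a convex disk with Legendrian boundary which has a
tight neighborhood, and that $\CC$ is finite. Then $(\Sigma,\CC)$ is tight if
and only if $\Sigma$ contains no pinwheel.
\end{thm}

For other surfaces one has to look at covers. A polygon is a \emph{virtual
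pinwheel} if it lifts to a pinwheel in a finite cover of $\Sigma$.

\begin{thm}[Honda--Kazez--Mati\'c]\label{surface}
Suppose that the convex surface $\Sigma\neq S^2$ is compact, with empty or
Legendrian boundary, that it has a tight neighborhood, and that $\CC$ is
finite. Then these two conditions are equivalent:
\begin{enumerate}
\item $(\Sigma,\CC)$ is universally tight;
\item $\Sigma$ contains no virtual pinwheel.
\end{enumerate}
\end{thm}

The only earlier proof of Theorem~\ref{main} known to us is the original one.
It is an induction on the number of dividing arcs and bypasses, with three
reducing operations. One has to show that some operation is always available
and that none of them creates a pinwheel. The proof below uses no reductions.
We close the disk up to a sphere and take a minimal family of bypasses which
disconnects the dividing set. Counting vertices and edges shows that this
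family is a cyclic chain with a pinwheel on each side. Going once around the
chain shows that one of the two pinwheels lies in the disk. For
Theorem~\ref{surface}, we replace the weight function of \cite{HKM} by the
observation that a minimal pinwheel in the universal cover misses its
translates.

\begin{rmk}
Several ingredients are borrowed. Our sphere is modeled on the boundary of a
thickened disk with its edges rounded as in \cite{H1}, and its dividing set is
known to be connected; see Mathews \cite{M}. The area form argument in
Lemma~\ref{close} goes back to Giroux \cite{G1}, and a version of it is used in
\cite[Section~2]{HKM}. It is standard to read the connectedness of a dividing
set from the homotopy type of $R_+$ (see for instance \cite{F}), and K\'alm\'an
and Mathews \cite{KM} relate bypasses to edge exchanges in spanning trees in a
different setting. The use of the universal cover and of residual finiteness in
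Section~\ref{covers} follows \cite{HKM}.
\end{rmk}

\section{Proof of Theorem~\ref{main}}\label{disks}

We need three standard facts, all of which are also used in \cite{HKM}. None of
them involves more than one bypass.

\begin{itemize}
\item[(G)] \emph{Giroux's criterion} \cite[Th\'eor\`eme~4.5]{G2},
\cite[Theorem~3.5]{H1}. Let $\Sigma$ be compact and convex, with empty or
Legendrian boundary. If $\Sigma\ne S^2$, its invariant neighborhoods are tight
exactly when no closed dividing curve is contractible. If $\Sigma=S^2$, they
are tight exactly when $\Gamma_\Sigma$ is connected.

\item[(B)] \emph{The bypass move} \cite[Lemma~3.12]{H1}. A bypass along
$\delta$ changes the dividing set only near $\delta$, as in Figure~\ref{move}.
Thus $R_+$ is cut open along $\delta^+$, and a band is added which joins the
right-hand side of the cut to $c$.

\item[(T)] \emph{Trivial bypasses} \cite[Triviality Lemma]{H2}. If the dividing
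set of a convex sphere is connected both before and after a bypass is attached,
then the bypass is trivial: the layer it adds is isotopic to an invariant one.
In particular, the attachment preserves tightness. (See Sections~1.3 and~1.4 of
the arXiv version of \cite{H2}.)
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,font=\small]
\fill[gray!25] (0,-1) rectangle (1,1);
\fill[gray!25] (2,-1) rectangle (2.6,1);
\foreach \x in {0,1,2} {\draw[very thick] (\x,-1) -- (\x,1);}
\draw (0,0) -- (2,0);
\node[below left] at (0,0) {$a$};
\node[below right] at (1,0) {$b$};
\node[below right] at (2,0) {$c$};
\node[above] at (0.5,0) {$\delta^+$};
\node[above] at (1.5,0) {$\delta^-$};
\draw[->] (3.3,0) -- (4.2,0);
\begin{scope}[xshift=5cm]
\fill[gray!25] (0,1) -- (0,0.8) arc (180:360:0.5) -- (1,1) -- cycle;
\fill[gray!25] (0,-1) -- (0,-0.5) arc (180:90:0.5) -- (1.5,0)
  arc (270:360:0.5) -- (2,1) -- (2.6,1) -- (2.6,-1) -- (2,-1) -- (2,-0.8)
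  arc (0:180:0.5) -- (1,-1) -- cycle;
\draw[very thick] (0,1) -- (0,0.8) arc (180:360:0.5) -- (1,1);
\draw[very thick] (0,-1) -- (0,-0.5) arc (180:90:0.5) -- (1.5,0)
  arc (270:360:0.5) -- (2,1);
\draw[very thick] (2,-1) -- (2,-0.8) arc (0:180:0.5) -- (1,-1);
\end{scope}
\end{tikzpicture}
\caption{The bypass move, with $R_+$ shaded}
\label{move}
\end{figure}

That a pinwheel $P$ forces overtwistedness is seen as in \cite{HKM}. Reversing
the coorientation if necessary, assume $P\subset R_+$, and attach only the
bypasses along the sides of $P$. The cuts in (B) separate $P$ from the rest of
$R_+$. No band is attached to $P$, because $P$ is to the left of each cut and
contains no $c_i$. So $P$ becomes a disk bounded by a dividing curve, and (G)
gives an overtwisted disk in $(\Sigma,\CC)$. This argument applies to every
compact $\Sigma\neq S^2$ with empty or Legendrian boundary.

By (G), the converse is contained in the next statement, which also includes
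the version for planes in \cite[Theorem~2.3]{HKM}.

\begin{thm}\label{general}
Let $\Sigma$ be a convex plane, or a compact convex disk whose boundary is
transverse to $\Gamma_\Sigma$ but need not be Legendrian. Assume that no
dividing curve is closed and that $\CC$ is locally finite. If $(\Sigma,\CC)$ is
overtwisted, then $\Sigma$ contains a pinwheel.
\end{thm}

If $\Sigma$ is a plane, then by compactness an overtwisted disk lies in
$(D,\CC_0)$, for some finite $\CC_0\subset\CC$ and some large disk $D$ with
boundary transverse to $\Gamma_\Sigma$. A pinwheel for $\CC_0$ is also one for
$\CC$. From now on we may therefore assume that $\Sigma=D$ is a disk and that
$\CC$ is finite. We call the components of $\Gamma_D$ \emph{chords}, and for
$x\in\Gamma_D$ we let $x^*\in\bdry D$ be the terminal point of the oriented
chord through $x$.

\subsection{Step 1: closing up the disk}

\begin{lemma}\label{close}
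The convex disk $D$ extends to a convex sphere $S$ such that $\Gamma_S$ is
connected and, for every $\delta\in\CC$, the points $b^*$ and $c^*$ lie in the
same component of $R_+(S)\setminus\Int D$.
\end{lemma}

\begin{proof}
Suppose there are $n\geq1$ chords. Identify $D$ with the unit disk in
$S=\mathbb{C}\cup\{\infty\}$ so that the chords end radially at the $2n$th
roots of unity. The map $\rho(z)=e^{\pi i/n}/\bar z$ takes $D$ to the other
hemisphere and turns $\bdry D$ one step counterclockwise. Put
\[
R_+(S)=R_+(D)\cup\rho(R_-(D)),\qquad \Gamma_S=\bdry R_+(S).
\]
Each chord separates a component $F$ of $R_+(D)$ from a component $N$ of
$R_-(D)$. At its terminal point, going counterclockwise, an arc of
$N\cap\bdry D$ ends and an arc of $F\cap\bdry D$ begins, and $\rho$ takes the
first arc to the second. So $R_+(S)$ is built from the disks $F$ and $\rho(N)$
by gluing along one arc for each chord, in the pattern of the tree dual to the
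chords. Hence $R_+(S)$ is a disk. Moreover $\rho(N)$ contains the terminal
point of every chord in $\bdry N$. If $N$ is the component containing
$\delta^-$, this gives $b^*,c^*\in\rho(N)$. (If $n=0$, then $\CC$ is empty, and
we let $\Gamma_S$ be any circle outside $D$.)

It remains to extend the contact form $\beta+u\,dt$, where $\beta$ is a
$1$-form and $u$ a function on $D$. The contact condition is
\[
\Omega:=u\,d\beta+\beta\wedge du>0 .
\]
Extend $u$ to $S$ so that $0$ is a regular value and $\{u\geq0\}=R_+(S)$. Along
$\Gamma_S$ the condition says only that $\beta$ is positive on the oriented
curve $\Gamma_S$, so we can extend $\beta$ with $\Omega>0$ near
$D\cup\Gamma_S$. Let $W$ be a component of $S\setminus(D\cup\Gamma_S)$. The
form $d(\beta/u)=\Omega/u^2$ is positive outside a compact subset of $W$, and
its integral is $+\infty$ because $W$ borders an arc of $\Gamma_S$. It can
therefore be made positive on $W$ by adding a compactly supported $2$-form of
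integral zero. Such a form equals $d\mu$ with $\mu$ compactly supported in $W$.
Replacing $\beta$ by $\beta+u\mu$ on each $W$ makes $\Omega$ positive
everywhere.
\end{proof}

Since $(S,\CC)$ contains $(D,\CC)$, it is overtwisted. In the next two steps
$R_\pm$ are the two disks $R_\pm(S)$, and $[x,y]$ is the arc of the oriented
circle $\Gamma_S$ from $x$ to $y$.

\subsection{Step 2: a minimal family is a cycle}

\begin{lemma}\label{cycle}
There are arcs $\delta_1,\dots,\delta_k\in\CC$, $k\geq1$, such that the
intervals $[a_i,b_i]$ are pairwise disjoint and $c_i\in(a_{i+1},b_{i+1})$ for
all $i$ modulo $k$.
\end{lemma}

\begin{proof}
Attach the bypasses one after another. If the dividing set stayed connected,
then $(S,\CC)$ would be tight by (G) and (T). So there is a subfamily whose
attachment disconnects the dividing set. Let $\delta_1,\dots,\delta_k$ be a
minimal one.

The halves $\delta_i^+$ cut $R_+$ into $k+1$ disks, which we call faces. Let
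$L_i$ and $Q_i$ be the faces to the left and to the right of $\delta_i^+$. Form
a graph $G$ whose vertices are the faces, with one edge $e_i$ from $Q_i$ to the
face containing $c_i$, for each $i$. Let $G_i$ be obtained from $G$ by moving
the head of $e_i$ to $L_i$. By (B), the positive region is a thickening of $G$
after all $k$ bypasses are attached, and a thickening of $G_i$ after all but
the $i$th are attached. A dividing set on a sphere is connected exactly when
its positive region is a disk. Hence \emph{every $G_i$ is a tree, but $G$ is
not}.

As $G$ has $k+1$ vertices and $k$ edges, it must contain a cycle $Z$, possibly
a loop. This cycle uses every edge $e_i$, since $G-e_i$ lies in the tree $G_i$.
So $Z$ has $k$ vertices, and the one remaining vertex $P$ is isolated in $G$.
It is not isolated in $G_i$, and therefore $P=L_i$ for every $i$.

Since the face $P$ borders all the $\delta_i^+$, the faces $Q_i$ are disjoint
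half-disks, with $Q_i\cap\Gamma_S=[a_i,b_i]$. In particular each vertex of $Z$
is the tail of exactly one edge, so $Z$ is a directed cycle. Number the arcs in
its order.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,font=\small]
\fill[gray!25] (0,0) rectangle (9,1.8);
\foreach \x in {0.5,3.5,6.5} {\draw (\x,0) arc (180:0:1);}
\foreach \x in {2.5,5.5} {\draw (\x,0) arc (180:360:1);}
\draw (1.5,0) arc (360:240:1);
\draw (8.5,0) arc (180:240:1);
\draw[very thick,->] (0,0) -- (9.5,0) node[right] {$\Gamma_S$};
\node[below] at (3.5,0) {$a_i$};
\node[above] at (4.5,0) {$c_{i-1}$};
\node[below left] at (5.5,0) {$b_i$};
\node[below] at (6.5,0) {$a_{i+1}$};
\node[above] at (7.5,0) {$c_i$};
\node[below right] at (8.5,0) {$b_{i+1}$};
\node[below left] at (2.55,0) {$b_{i-1}$};
\node at (4.5,1.4) {$P$};
\node at (5,-1.3) {$P'$};
\end{tikzpicture}
\caption{Part of the cycle, and its two pinwheels}
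\label{chain}
\end{figure}

These arcs bound two pinwheels in $S$; see Figure~\ref{chain}. One is the face
$P$, which lies to the left of each $\delta_i^+$ and contains no $c_i$. To find
the other, note that the halves $\delta_i^-$ and the disjoint intervals
$[c_i,b_{i+1}]$ form a simple closed curve in the disk $R_-$. This curve bounds
a polygon $P'\subset R_-$. The boundary orientation of $P'$ is opposite to that
of $\Gamma_S$, so it runs $b_{i+1}\to c_i\to b_i$, and $P'$ lies to the left of
each $\delta_i^-$. Finally, $P'\cap\Gamma_S=\bigcup_i[c_i,b_{i+1}]$ contains no
$a_j$.

\subsection{Step 3: returning to the disk}

\begin{claim}
At least one of $\bdry P$ and $\bdry P'$ is contained in $D$.
\end{claim}

\begin{proof}
Each component of $R_+\setminus\Int D$ misses all the $\delta_j^+$ and so lies
in a single face. By Lemma~\ref{close}, $b_i^*\in P$ thus implies $c_i^*\in P$.

Suppose $\bdry P\not\subset D$. Then some side of $P$ along $\Gamma_S$ leaves
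$D$. This side starts at a point $b_i$, so $b_i^*\in P$, and hence
$c_i^*\in P$. But $[c_i,b_{i+1})$ is disjoint from $P$, so the chord through
$c_i$ reaches $b_{i+1}$ before it ends. That is,
\[
[c_i,b_{i+1}]\subset D\qquad\text{and}\qquad b_{i+1}^*=c_i^*\in P .
\]
We can now repeat the argument with $i+1$ in place of $i$. Going around the
cycle, we find that every $[c_j,b_{j+1}]$ lies in $D$, so $\bdry P'\subset D$.
\end{proof}

The connected set $S\setminus D$ meets the interiors of both $R_+$ and $R_-$,
so it is contained in neither pinwheel. It is therefore disjoint from the one
whose boundary it misses. That pinwheel lies in $D$, and
Theorems~\ref{general} and~\ref{main} are proved. \qed

\section{Proof of Theorem~\ref{surface}}\label{covers}

(1) $\Rightarrow$ (2)\quad A virtual pinwheel makes a finite cover of
$(\Sigma,\CC)$ overtwisted, by the argument preceding Theorem~\ref{general}.
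The overtwisted disk lifts to the universal cover.

(2) $\Rightarrow$ (1)\quad Suppose $(\Sigma,\CC)$ is not universally tight. The
universal cover $\widetilde\Sigma$ of $\Int\Sigma$ is a convex plane, which by
(G) has no closed dividing curve. The lifts of the arcs of $\CC$ form a locally
finite family $\widetilde\CC$, and $(\widetilde\Sigma,\widetilde\CC)$ is
overtwisted. By Theorem~\ref{general} there is a pinwheel in
$\widetilde\Sigma$, say in $R_+$. It contains only finitely many polygons, so
we may choose a pinwheel $P\subset R_+$ which is minimal under inclusion.

\begin{claim}
Every pinwheel $P_1\subset R_+$ which meets $P$ contains $P$.
\end{claim}

\begin{proof}
Let $P_0$ be a component of $P\cap P_1$. If a half $\delta^+$ is a side of both
$P$ and $P_1$, then both lie on its left, so $P_0$ is not merely a common side.
Hence $P_0$ is one of the polygons into which $P$ is cut by the halves bounding
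$P_1$. Each half $\delta^+$ in $\bdry P_0$ is a side of $P$ or of $P_1$. In
either case $P_0$ lies to its left and does not contain the endpoint $c$ of
$\delta$. So $P_0$ is a pinwheel, and $P_0=P$ by minimality.
\end{proof}

Let $g$ be a deck transformation such that $gP$ meets $P$. By the claim,
$g^{-1}$ maps the disk $P$ into itself. It then has a fixed point by Brouwer's
theorem, so $g=1$. Thus $P$ projects homeomorphically onto a polygon
$\overline P\subset\Sigma$.

Let $K$ be the union of $P$ and the arcs of $\widetilde\CC$ along its sides. As
$K$ is compact, only finitely many $g\neq1$ satisfy $gK\cap K\neq\emptyset$.
Surface groups are residually finite \cite{He}, so some subgroup of finite
index in $\pi_1(\Sigma)$ contains none of these elements. Then $K$ embeds in
the corresponding finite cover of $\Sigma$, where the image of $P$ is a
pinwheel lifting $\overline P$. Hence $\overline P$ is a virtual pinwheel. \qed

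\end{document}
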